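\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\cd}[2]{{\sf CD}_{\rm #1}(#2)}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\aut}[1]{{\sf Aut}\,#1}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cent}[2]{{\mathbb C}_{#1}(#2)}
\newcommand{\norm}[2]{{\mathbb N}_{#1}(#2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\property}[2]{\par\medskip\noindent\textbf{[#1] (#2 Property).}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Three types of inclusions: a short proof]{A short proof of the
structure theorems for three types of inclusions into wreath products in
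product action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of a permutation group into a wreath product in product action
gives an invariant Cartesian decomposition of the point set. For finite
innately transitive groups, Praeger and Schneider described three exceptional
classes of such decompositions, with one theorem for each class. We derive all
three theorems from one short argument. The subgroups that encode a
decomposition are split into their proper projections and their diagonal
strips, and these pieces turn out to be independent. No theorem on
factorisations of direct powers is assumed. The classification of finite simple
groups enters only through the four-row list of simple groups that are products
of two proper subgroups of equal order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the programme of Baddeley, Praeger and Schneider for
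recognising subgroups of wreath products in product action. The groups
considered are {\em innately transitive}: some minimal normal subgroup, the
{\em plinth}, acts transitively.

Let $G\leq\sym\Omega$ be such a group, with plinth $M\cong T^k$ for a finite
non-abelian simple group $T$. An inclusion of $G$ into a wreath product in
product action, with transitive image in the top group, gives a Cartesian
decomposition $\E$ of $\Omega$ whose members are permuted transitively by $G$.
These decompositions were sorted into six classes in~\cite{transcs}. The main
results of Praeger and Schneider in~\cite{three} describe the classes
$\cd{2\sim}G$, $\cd{2\not\sim}G$ and $\cd{1S}G$. We reprove them in full as
Theorems~\ref{main2}, \ref{main2not} and~\ref{main1s}, which carry the same
numbers in the arXiv version of~\cite{three}. The exact statements need some
notation, but they share the following pattern.

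\property{a}{Quotient Action} On a suitable $G$-invariant partition of
$\Omega$ there is a Cartesian decomposition of the same class, whose subgroups
have an explicit product form.

\property{b}{Factorisation} The decomposition determines a factorisation of
$T$, or of $T\times T$, that is compatible with a point stabiliser of $G$.

\property{c}{Combinatorial} That stabiliser acts on a graph-like structure
attached to $\E$, with prescribed orbits.

\property{d}{Isomorphism} For $\cd{2\sim}G$ and $\cd{1S}G$, the group $T$ lies
in a short list, the quotient action is quasiprimitive with known point
stabiliser in $M$, and its kernel is an elementary abelian $2$-group.

\medskip

The proof in~\cite{three} treats the classes separately and rests on two bodies
of earlier work. One is the description of the strips in a Cartesian
system~\cite[Theorems~5.1 and~6.1]{transcs}. This uses the classification of
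strong multiple factorisations~\cite{fact}, and an analysis of cycles of
overlapping strips which relies on the absence of fixed-point-free
automorphisms of $T$. (The cycle argument was later adapted to infinite groups
in~\cite{uniform}.) The other is the classification of full factorisations and
full strip factorisations of $T^k$ in~\cite[Theorems~1.2 and~1.5]{charfact}.
A book-length account of the subject is~\cite{book}; our comparisons are with
the papers just cited.

None of these results is used here. What we need of them follows from two
observations. First, a Cartesian system stays a Cartesian system of the
abstract group $M$ when each member is replaced by the preimages of its proper
projections and of its strips (Lemma~\ref{refine}). We may therefore forget
which member a projection or a strip came from, and the case distinctions
disappear. Second, if $T=AB$ with $A$ and $B$ proper and of equal order, then
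$A$ is not a product of two subgroups of order $|A\cap B|$
(Lemma~\ref{obstruction}). This one fact excludes long strips, chains of
strips, and diagonals between proper projections. Apart from textbook facts, we
quote only the correspondence through which the classes are defined
(Theorem~\ref{bij}) and the list of the factorisations $T=AB$ just mentioned
(Theorem~\ref{list}). Both come from~\cite{recog}, and both are also assumed
in~\cite{three}.

Several ingredients are borrowed. The subgroups $\ov K$ below, and the idea of
trapping $M_\omega$ between two subgroups with elementary abelian quotient,
come from~\cite{three}. Transporting subgroups along a diagonal to obtain a
factorisation is the method of \cite[Lemma~2.1]{charfact},
\cite[Lemma~4.3]{transcs} and \cite[Lemma~4.4]{intrans}.
Lemma~\ref{commutator} is the standard commutator argument behind Scott's
Lemma~\cite{scott}; compare \cite[Lemma~2.3]{charfact} and
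\cite[Lemma~4.2]{transcs}. The converse constructions in~\cite{three} are
separate from its three theorems, and we do not revisit them.

Section~\ref{systems} gives the definitions and Section~\ref{tools} the
group-theoretic tools. The argument common to the three classes is in
Section~\ref{quotients}. The theorems are stated and deduced in
Sections~\ref{sec2}, \ref{sec2not} and~\ref{sec1s}.

All groups are finite and act on the right. We write $[L:P]$ for the set of
right cosets of $P$ in $L$, and $L'$ for the derived subgroup of $L$.

\section{Cartesian systems and the three classes}\label{systems}

A {\em Cartesian decomposition} of $\Omega$ is a set of partitions, each with
at least two parts, such that any choice of one part from every partition has
exactly one common point. Let $G\leq\sym\Omega$ be innately transitive with
plinth $M$, and fix $\omega\in\Omega$. A {\em Cartesian system} for $M$ with
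respect to $\omega$ is a set $\K$ of proper subgroups of $M$ satisfying
\begin{equation}\label{cs}
\bigcap_{K\in\K}K=M_\omega\qquad\text{and}\qquad
K\Bigl(\bigcap_{L\in\K\setminus\{K\}}L\Bigr)=M\quad\text{for all }K\in\K.
\end{equation}

\begin{theorem}[{\cite[Proposition~2.1, Lemma~2.3, Theorem~4.2]{recog}}]
\label{bij}
The group $M$ preserves every partition in a $G$-invariant Cartesian
decomposition $\E$. Let $\K_\omega(\E)$ consist of the stabilisers in $M$ of
the parts containing $\omega$. Then $\E\mapsto\K_\omega(\E)$ is a bijection
from the $G$-invariant Cartesian decompositions to the $G_\omega$-invariant
Cartesian systems with respect to $\omega$, and $G_\omega$ acts equivalently on
$\E$ and on $\K_\omega(\E)$.
\end{theorem}

The inverse bijection is written $\K\mapsto\E(\K)$. From now on
$M=T_1\times\cdots\times T_k$, where each $T_i$ is isomorphic to the
non-abelian simple group $T$, and $\T=\{T_1,\ldots,T_k\}$. For
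$I\subseteq\{1,\ldots,k\}$, let $\sigma_I$ be the projection of $M$ onto
$T_I=\prod_{i\in I}T_i$, and put $\sigma_i=\sigma_{\{i\}}$. A {\em full strip}
with {\em support} $\supp X=I\neq\emptyset$ is a subgroup $X\leq T_I$ that
$\sigma_i$ maps isomorphically onto $T_i$ for every $i\in I$. It {\em covers}
the indices in $I$, its {\em length} is $|I|$, and it is {\em non-trivial} if
$|I|\geq2$. It is {\em involved} in a subgroup $K$ if $X=\sigma_I(K)\leq K$,
that is, if $K$ is the direct product of $X$ and the projection of $K$ to the
remaining factors.

Let $\E$ be a $G$-invariant Cartesian decomposition on which $G$ is transitive,
and put $\K=\K_\omega(\E)$ and $H=G_\omega$. As $G=MH$, the group $H$ acts
transitively by conjugation on both $\K$ and $\T$. Let $\X_K$ be the set of
non-trivial full strips involved in $K$, and put
\[
\X=\bigcup_{K\in\K}\X_K,\qquad
\F_i=\{\sigma_i(K)\mid K\in\K,\ \sigma_i(K)\neq T_i\}.
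\]
The set $\X$ is $H$-invariant, and for $h\in H$,
\begin{equation}\label{equivariant}
T_i^h=T_j\quad\text{implies}\quad
\sigma_i(K)^h=\sigma_j(K^h)\ \text{ and }\ \F_i^h=\F_j.
\end{equation}
Hence the following conditions do not depend on $i$. The decomposition $\E$
belongs to
\begin{itemize}
\item $\cd{2\sim}G$ if $|\F_i|=2$ and the two members of $\F_i$ are
$H$-conjugate;
\item $\cd{2\not\sim}G$ if $|\F_i|=2$ and they are not $H$-conjugate;
\item $\cd{1S}G$ if $|\F_i|=1$ and $\X\neq\emptyset$.
\end{itemize}

\section{Tools}\label{tools}

Call a family $P_1,\ldots,P_n$ of subgroups of a group $L$ {\em independent} if
$L$ is transitive on $\prod_i[L:P_i]$, or equivalently if
$|L:\bigcap_iP_i|=\prod_i|L:P_i|$. The product is then isomorphic, as an
$L$-set, to $[L:\bigcap_iP_i]$. Independence is preserved when members are
omitted or enlarged, and no proper subgroup occurs twice in an independent
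family. Moreover,
\begin{equation}\label{rest}
\text{for every $S\subseteq\{1,\ldots,n\}$, the group }\bigcap_{i\in S}P_i
\text{ is transitive on }\prod_{i\notin S}[L:P_i].
\end{equation}
In particular $P_i(\bigcap_{j\neq i}P_j)=L$ for all $i$. Conversely, these
equations pass to subfamilies and give the index formula by induction on $n$.
So the second condition in~\eqref{cs} says exactly that $\K$ is independent,
as in~\cite[Lemma~3.1]{recog}.

The next statement is our only use of the classification of finite simple
groups.

\begin{theorem}[{\cite[Lemma~5.2]{recog}}]\label{list}
Let $T=AB$, where $T$ is non-abelian simple and $A$, $B$ are proper subgroups
of equal order, and put $D=A\cap B$. Then $A$ and $B$ are maximal in $T$,
$\norm TD=D$, and $T$, $A$, $B$, $D$ are as in a row of Table~$\ref{tab}$. In
row~$4$ we have $D=Z\rtimes\langle s\rangle$, where $Z$ is cyclic of order
$q^2+1$, $s$ has order~$4$, and $z^s=z^q$ for $z\in Z$.
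\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|}
\hline
 & T & A,\ B & D & e\\ \hline
1 & {\sf A}_6 & {\sf A}_5 & {\sf D}_{10} & 1\\ \hline
2 & {\sf M}_{12} & {\sf M}_{11} & {\sf PSL}_2(11) & 1\\ \hline
3 & {\sf P}\Omega_8^+(q) & \Omega_7(q) & {\sf G}_2(q) & 1\\ \hline
4 & {\sf Sp}_4(q),\ q\geq4\text{ even} & {\sf Sp}_2(q^2)\cdot2 &
\Z_{q^2+1}\rtimes\Z_4 & 2\\ \hline
\end{array}
\]
\caption{Simple groups with two proper factors of equal order}\label{tab}
\end{table}

The list is extracted in~\cite{recog} from~\cite{fact}. In rows~3 and~4 the
group $D$ is identified in the proof of~\cite[Lemma~5.2(iii)]{recog}; the group
in row~4 is denoted ${\sf D}_{q^2+1}\cdot2$ in~\cite{three}. In rows~1 and~2,
$D$ is determined by its index, $6$ or $12$, in $A$; see~\cite{atlas}. In every
row $A$ is almost simple with socle $A'$, and the last column records
$e=|A:A'|$.

Part~(c) of the following lemma is essentially \cite[Lemma~4.2(iii)]{intrans}.
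We include a direct proof.

\begin{lemma}\label{obstruction}
With the notation of Theorem~$\ref{list}$, the following hold.
\begin{enumerate}
\item[(a)] The group $A$ is not a product of two subgroups of order $|D|$.
\item[(b)] There is no subgroup $C\leq T$ of order $|A|$ such that $A,B,C$ are
independent.
\item[(c)] The subgroup $D_0=\langle d^e\mid d\in D\rangle$ has index $e$ in
$D$. If $D_0\leq U\leq D$, then $\norm TU=D$ and $\cent TU=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In rows~1--3, apply Theorem~\ref{list} to $A$ itself: it is simple and is
not one of the groups $T$ in the table. In row~4,
$|D|^2=16(q^2+1)^2<2q^2(q^4-1)=|A|$.

(b) Otherwise $A$ is transitive on $[T:B]\times[T:C]$, by~\eqref{rest}. Then
$A=(A\cap B)(A\cap C)$ and $|A\cap C|=|D|$, contrary to~(a).

(c) In rows~1--3 the group $U=D$ is self-normalising with trivial centre. In
row~4, $D_0=Z\langle s^2\rangle$, and $Z$ is the only subgroup of its order in
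$D$. Hence $D\leq\norm TU\leq\norm TZ$. The group $Z$ has odd order, so it lies
in $A'\cong{\sf SL}_2(q^2)$, where its normaliser has order $2(q^2+1)$
\cite[II.8.4--8.5]{huppert}. Thus $\norm AZ=D$, and likewise $\norm BZ=D$. If
$ab$ normalises $Z$, with $a\in A$ and $b\in B$, then $Z^a=Z^{b^{-1}}$ lies in
$A\cap B$ and so equals $Z$. Hence $a,b\in D$, which proves $\norm TU=D$.
Finally $\cent TU\leq\cent DZ=Z$, and $s^2\in U$ inverts $Z$, so $\cent TU=1$.
\end{proof}

\begin{lemma}\label{commutator}
Let $K\leq M$, put $N_j=K\cap\ker\sigma_j$ for each $j$, and suppose that
$\sigma_i(K)$ is almost simple with socle $S$. If
$I=\{j\mid N_j\leq N_i\}$, then $S\leq\sigma_i(K\cap T_I)$.
\end{lemma}

\begin{proof}
For $j\notin I$, the group $\sigma_i(N_j)$ is a non-trivial normal subgroup of
$\sigma_i(K)$, so it contains $S$. If the images under $\sigma_i$ of normal
subgroups $U,V$ of $K$ contain $S$, then
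$\sigma_i(U\cap V)\geq\sigma_i([U,V])\geq[S,S]=S$. Now use
$K\cap T_I=K\cap\bigcap_{j\notin I}N_j$.
\end{proof}

\section{Refined systems and quotient actions}\label{quotients}

We keep the notation of Section~\ref{systems} and assume that $\E$ lies in one
of the three classes.

The {\em pieces} of a subgroup $K\in\K$ are the strips in $\X_K$ and the
projections $\sigma_i(K)\neq T_i$. Each piece is recorded with its support,
that of $\sigma_i(K)$ being $\{i\}$. The {\em cylinder} over a piece $P$ with
support $I$ is $P^*=\sigma_I^{-1}(P)$, so that $K\leq P^*<M$.

The pieces of one subgroup $K$ have disjoint supports. Indeed, if $X\in\X_K$
covers $i$, then $\sigma_i(K)=T_i$. Also, distinct members of $\X_K$ are simple
normal subgroups of $K$; they commute, and so cannot both project onto $T_i$.
The intersection of the cylinders over the pieces of $K$ is therefore
\begin{equation}\label{Kbar}
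\ov K=\prod_{X\in\X_K}X\ \times\prod_{i\text{ not covered by }\X_K}\sigma_i(K).
\end{equation}
Put
\[
\ov\K=\{\ov K\mid K\in\K\},\qquad R=\bigcap_{K\in\K}\ov K,\qquad
D_i=\sigma_i(R).
\]
Thus $R$ is the intersection of all the cylinders. It contains $M_\omega$ and
is normalised by $H$. The groups $D_i$ are $H$-conjugate, and $D_i$ lies in
every member of $\F_i$.

\begin{lemma}\label{refine}
The cylinders $P^*$, indexed by the pairs $(K,P)$ with $K\in\K$ and $P$ a piece
of $K$, are independent. Also $\ov K=KR$ for every $K\in\K$.
\end{lemma}

\begin{proof}
The groups $\ov K$ are independent because $K\leq\ov K$. Since the pieces of
each $K$ have disjoint supports,
\[
|M:R|=\prod_K|M:\ov K|=\prod_{(K,P)}|M:P^*|.
\]
For the last claim let $Q=\bigcap_{L\neq K}\ov L$. Then $KQ=M$, and Dedekind's
law gives $\ov K=K(\ov K\cap Q)=KR$.
\end{proof}

In particular a piece $P$ belongs to just one member of $\K$, its {\em owner}
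$o(P)$. The map $o$ is $H$-equivariant. Also, if $\F_i=\{A,B\}$ with $A\neq B$,
then $A^*B^*=M$ and so $AB=T_i$.

\begin{proposition}\label{strips}
Suppose that $\X\neq\emptyset$. Then $|\F_i|=1$ for all $i$, and $\X$ consists
of $k/2$ strips of length~$2$ with disjoint supports. If $X\in\X$ is the graph
of $\alpha\colon T_i\to T_j$, and $\F_i=\{A\}$, $\F_j=\{B\}$, then
$T_i=A\,\alpha^{-1}(B)$.
\end{proposition}

\begin{proof}
Let $U_j$ be the intersection of the members of $\F_j$. These are proper
subgroups of the $T_j$, and they have equal order by~\eqref{equivariant}. Put
$\Delta=\bigcap_{X\in\X}X^*$. By Lemma~\ref{refine} and~\eqref{rest}, $\Delta$
is transitive on
\[
\prod_j\prod_{P\in\F_j}[T_j:P]\ \cong\ \prod_j[T_j:U_j].
\]
Fix $i$, and let $J$ be the union of the supports of the strips in $\X$ that
cover $i$. Such strips exist because $H$ is transitive on $\T$, so $|J|\geq2$.
For each $j\in J$ one of these strips provides an isomorphism
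$\alpha_j\colon T_i\to T_j$ such that $\sigma_j=\alpha_j\circ\sigma_i$ on
$\Delta$, with $\alpha_i$ the identity. Consequently
\begin{equation}\label{fold}
\sigma_i(\Delta)\text{ is transitive on }
\prod_{j\in J}[T_i:\alpha_j^{-1}(U_j)].
\end{equation}
So the $\alpha_j^{-1}(U_j)$ are independent proper subgroups of $T_i$ of equal
order. By Lemma~\ref{obstruction}(b), $|J|=2$. By Theorem~\ref{list}, $U_i$ is
maximal in $T_i$, whence $\F_i=\{U_i\}$.

If distinct strips $X,Y\in\X$ covered $i$, both would have support $J$, and the
independence of $X^*$ and $Y^*$ would give $|T_J:X\cap Y|=|T|^2$. Then
$X\cap Y=1$ and $\sigma_i(\Delta)=1$, contradicting~\eqref{fold}. Thus exactly
one strip covers $i$, and~\eqref{fold} yields the stated factorisation.
\end{proof}

We can now write down $R$. If $|\F_i|=2$, say $\F_i=\{A_i,B_i\}$, then
$\X=\emptyset$, and so
\begin{equation}\label{R2}
\ov K=\prod_{i=1}^k\sigma_i(K),\qquad R=\prod_{i=1}^k(A_i\cap B_i).
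\end{equation}
If $\E\in\cd{1S}G$ and $X\in\X$ has support $\{i,j\}$ with $i<j$, write
$\F_i=\{A_X\}$ and $\F_j=\{B_X\}$. Then
\begin{equation}\label{R1}
R=\prod_{X\in\X}\bigl(X\cap(A_X\times B_X)\bigr).
\end{equation}

Let $\ov\omega$ be the $R$-orbit of $\omega$, and let $\ov\Omega$ be the
partition of $\Omega$ into the $M$-translates of $\ov\omega$. Since $H$
normalises $R$, this is the $G$-invariant partition corresponding to the
overgroup $RH$ of $H$. So $M_{\ov\omega}=R$ and $G_{\ov\omega}=RH$. Let $\ov G$
be the group induced by $G$ on $\ov\Omega$, and let $N$ be the kernel of this
action.

\begin{proposition}\label{quotient}
The group $M$ is faithful on $\ov\Omega$, and so may be identified with a
plinth of $\ov G$. The set $\ov\K$ is a $\ov G_{\ov\omega}$-invariant Cartesian
system for $M$ with respect to $\ov\omega$, and $\E(\ov\K)$ lies in the same
class for $\ov G$ as $\E$ does for $G$.
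\end{proposition}

\begin{proof}
As $D_i\neq T_i$, no $T_i$ lies in $R$, so $M$ is faithful. Every $K\in\K$ has
a piece, since $H$ is transitive on $\K$. Hence the groups $\ov K$ are proper.
They are independent, have intersection $R$, are normalised by $R$, and are
permuted transitively by $H$. Theorem~\ref{bij} therefore gives a decomposition
$\E(\ov\K)$ on which $\ov G$ is transitive.

By~\eqref{Kbar}, $\ov K$ has the same projections to the $T_i$ as $K$, and it
involves the strips in $\X_K$. Finally, $R$ normalises every member of every
$\F_i$, so two of these are conjugate under $RH$ only if they are conjugate
under $H$. Thus the class is unchanged.
\end{proof}

For the rest of this section suppose that $\E\in\cd{2\sim}G\cup\cd{1S}G$. Put
$c=k$ in the first case and $c=k/2$ in the second. All members of
$\bigcup_i\F_i$ are now $H$-conjugate. By Proposition~\ref{strips},
\eqref{R2} and~\eqref{R1}, the group $R$ is a direct product of $c$ copies of
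$D_1$, and
\begin{equation}\label{row}
\text{for each $A\in\F_i$ there is $B<T_i$ with }
T_i=AB,\ |A|=|B|,\ A\cap B=D_i.
\end{equation}
So $T_i$, $A$, $D_i$ are as in a row of Table~\ref{tab}, the same for all $i$
and $A$. Let $e$ be the last entry of that row.

\begin{proposition}\label{derived}
For every $K\in\K$ we have $(\ov K)'\leq K$.
\end{proposition}

\begin{proof}
By~\eqref{Kbar} we must show that $\sigma_i(K)'\leq K$ whenever no strip in
$\X_K$ covers $i$. The group $\sigma_i(K)$ is almost simple with socle
$\sigma_i(K)'$. So, in the notation of Lemma~\ref{commutator}, it suffices to
show that $I=\{i\}$. For each $j\in I$ there is an epimorphism
$\varphi_j\colon\sigma_j(K)\to\sigma_i(K)$ with
$\sigma_i=\varphi_j\circ\sigma_j$ on $K$.

Suppose that $\sigma_i(K)=T_i$. Then each $\varphi_j$ is an isomorphism from
$T_j$, so $\sigma_I(K)$ is a full strip. Its subgroup $K\cap T_I$ has order at
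least $|T|$ by Lemma~\ref{commutator}. Hence this strip is involved in $K$, and
the choice of $i$ forces $I=\{i\}$.

Suppose that $\sigma_i(K)=A\in\F_i$ and that $j\in I\setminus\{i\}$. The simple
group $T_j$ does not map onto $A$. So $\sigma_j(K)\in\F_j$ has order $|A|$, and
$\varphi_j$ is an isomorphism. Let $a\in A$. Since $A\leq\ov K=KR$, we can
write $a=xr$ with $x\in K$ and $r\in R$. From $\sigma_j(a)=1$ we get
$\sigma_j(x)\in D_j$, and therefore
\[
a=\sigma_i(x)\,\sigma_i(r)\in\varphi_j(D_j)\,D_i.
\]
Thus $A=\varphi_j(D_j)D_i$, which is impossible by~\eqref{row} and
Lemma~\ref{obstruction}(a).
\end{proof}

\begin{proposition}\label{iso}
The following hold.
\begin{enumerate}
\item[(a)] $\norm{T_i}{\sigma_i(M_\omega)}=D_i$ for all $i$, and
$\norm M{M_\omega}=\norm MR=R$.
\item[(b)] The group $\ov G$ is permutationally isomorphic to a subgroup of
$\aut M$ acting on the conjugates of $R$. Its only minimal normal subgroup is
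$M$. Hence it is quasiprimitive, that is, its non-trivial normal subgroups are
transitive.
\item[(c)] The size of a block of $\ov\Omega$ divides $e^c$, and $N$ embeds in
$\Z_e^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\ov K/(\ov K)'$ has exponent dividing $e$. By
Proposition~\ref{derived}, the group $R_0=\langle r^e\mid r\in R\rangle$
therefore lies in every $K\in\K$. Together with Lemma~\ref{obstruction}(c),
this gives
\begin{equation}\label{sandwich}
R_0\leq M_\omega\leq R,\qquad R/R_0\cong\Z_e^c.
\end{equation}

(a) Let $U$ be $M_\omega$ or $R$. By~\eqref{sandwich}, $R$ normalises $U$, and
Lemma~\ref{obstruction}(c) shows that $\sigma_i(U)$ has normaliser $D_i$ and
trivial centraliser in $T_i$. Let $m\in\norm MU$. Then $\sigma_i(m)\in D_i$, so
$m\in P^*$ for all $P\in\F_i$ and all $i$. If $X\in\X$ is the graph of
$\alpha\colon T_i\to T_j$, then $\sigma_j=\alpha\circ\sigma_i$ on $U$. Applying
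this to $u$ and $u^m$, for $u\in U$, shows that $\sigma_j(m)$ and
$\alpha(\sigma_i(m))$ act in the same way on $\sigma_j(U)$. They are therefore
equal, and $m\in X^*$. So $m$ lies in every cylinder, that is, $m\in R$.

(b) By~(a), $\norm GR=\norm MR\,H=G_{\ov\omega}$. So $G$ acts on $\ov\Omega$ as
it acts by conjugation on the conjugates of $R$, and $\cent GM\leq N$.
Conversely $N\cap M=1$ gives $N\leq\cent GM$. Thus $\ov G$ is the group of
automorphisms that $G$ induces on $M$. A second minimal normal subgroup would
centralise $M$, so there is none.

(c) A block has size $|R:M_\omega|$. By~\cite[Theorem~4.2A]{dm}, the
centraliser of the transitive group $M$ in $\sym\Omega$ is isomorphic to
$\norm M{M_\omega}/M_\omega=R/M_\omega$. This centraliser contains $N$, so both
claims follow from~\eqref{sandwich}.
\end{proof}

\section{Decompositions of class $\cd{2\sim}G$}\label{sec2}

Let $\E\in\cd{2\sim}G$, keep the notation of Sections~\ref{systems}
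and~\ref{quotients}, and write $\F_i=\{A_i,B_i\}$. A {\em generalised graph}
$(V,E,\varepsilon)$ assigns to each edge in $E$ a set of two vertices in $V$,
by means of the map $\varepsilon$. A group acting on $V$ and $E$ acts by
automorphisms if $\varepsilon$ is equivariant. Define
$\Gamma(G,\E)=(\K,\T,\varepsilon)$ by $\varepsilon(T_i)=\{o(A_i),o(B_i)\}$. The
two owners differ, since they have different projections to $T_i$.

\begin{theorem}\label{main2}
Let $G$ be a finite innately transitive group with non-abelian plinth $M$.
Every $\E\in\cd{2\sim}G$ has the properties {\rm[a]--[d]} listed next.
\end{theorem}

\property{a}{Quotient Action} We have
$M_{\ov\omega}=\prod_i\norm{T_i}{\sigma_i(M_\omega)}$, and
$\ov K=\prod_i\sigma_i(K)$ for $K\in\K$. The action of $M$ on $\ov\Omega$ is
faithful, $\ov\K$ is a $\ov G_{\ov\omega}$-invariant Cartesian system with
respect to $\ov\omega$, and $\E(\ov\K)\in\cd{2\sim}{\ov G}$.

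\property{b}{Factorisation} The groups $A_i$ and $B_i$ are proper in $T_i$ and
are $G_\omega$-conjugate, hence isomorphic. They satisfy $A_iB_i=T_i$ and
$A_i\cap B_i=\norm{T_i}{\sigma_i(M_\omega)}$. The stabiliser of $\{A_i,B_i\}$
in $G_\omega$ is $\norm{G_\omega}{T_i}$.

\property{c}{Combinatorial} Conjugation by $G_\omega$ gives automorphisms of
$\Gamma(G,\E)$ and is transitive on vertices and on edges. An element of
$\norm{G_\omega}{T_i}$ fixes each of $A_i$, $B_i$ exactly when it fixes each
vertex in $\varepsilon(T_i)$.

\property{d}{Isomorphism} The groups $T$, $A_i$, $B_i$ and
$D=\sigma_i(M_{\ov\omega})$ are as in a row of Table~\ref{tab}. The group
$\ov G\cong G/N$ is permutationally isomorphic to a subgroup of $\aut M$, and
it is quasiprimitive with unique minimal normal subgroup $M$. In rows~1--3,
$M_{\ov\omega}=M_\omega$ and $G\cong\ov G$ as permutation groups. In row~4, the
block size of $\ov\Omega$ divides $2^k$, and $N$ is an elementary abelian
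$2$-group of rank at most $k$.

\subsection{Proof of Theorem~\ref{main2}}
By~\eqref{R2} and Proposition~\ref{iso}(a), we have $R=\prod_iD_i$ and
$A_i\cap B_i=D_i=\norm{T_i}{\sigma_i(M_\omega)}$. So~[a] is
Proposition~\ref{quotient}, and~[d] is~\eqref{row} together with
Proposition~\ref{iso}(b),(c).

We saw after Lemma~\ref{refine} that $A_iB_i=T_i$. In particular $A_i$ and
$B_i$ are non-trivial, so the sets $\F_i$ are pairwise disjoint. The rest
of~[b] now follows from~\eqref{equivariant} and the definition of the class.
For~[c], recall that $G_\omega$ is transitive on $\K$ and $\T$. The maps
$T_i\mapsto\F_i$ and $o$ are equivariant, and $o$ restricts to a bijection
$\F_i\to\varepsilon(T_i)$. This gives both assertions.\hfill$\Box$

\section{Decompositions of class $\cd{2\not\sim}G$}\label{sec2not}

Let $\E\in\cd{2\not\sim}G$. As in the last proof, the two members of $\F_i$
factorise $T_i$, and the sets $\F_i$ are pairwise disjoint. The group
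$G_\omega$ permutes these sets transitively and never maps one member of $\F_i$
to the other. So we can write $\F_i=\{A_i,B_i\}$ in such a way that
$\{A_1,\ldots,A_k\}$ and $\{B_1,\ldots,B_k\}$ are $G_\omega$-orbits.

A {\em generalised di-graph} $(V,E,\beta,\varepsilon)$ assigns to each arc in
$E$ an initial vertex and a different terminal vertex, by means of the maps
$\beta$ and $\varepsilon$. A group acts by automorphisms if both maps are
equivariant. Define $\Gamma(G,\E)=(\K,\T,\beta,\varepsilon)$ by
$\beta(T_i)=o(A_i)$ and $\varepsilon(T_i)=o(B_i)$.

\begin{theorem}\label{main2not}
Let $G$ be a finite innately transitive group with non-abelian plinth $M$.
Every $\E\in\cd{2\not\sim}G$ has the properties {\rm[a]--[c]} listed next.
\end{theorem}

\property{a}{Quotient Action} We have $\ov K=\prod_i\sigma_i(K)$ for $K\in\K$,
and $M_{\ov\omega}=\bigcap_K\ov K$. The action of $M$ on $\ov\Omega$ is
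faithful, $\ov\K$ is a $\ov G_{\ov\omega}$-invariant Cartesian system with
respect to $\ov\omega$, and $\E(\ov\K)\in\cd{2\not\sim}{\ov G}$.

\property{b}{Factorisation} The groups $A_i$ and $B_i$ are proper in $T_i$ and
are not $G_\omega$-conjugate. They satisfy $A_iB_i=T_i$,
$A_i\cap B_i=\sigma_i(M_{\ov\omega})$, and
$\norm{G_\omega}{T_i}=\norm{G_\omega}{A_i}=\norm{G_\omega}{B_i}$.

\property{c}{Combinatorial} Conjugation by $G_\omega$ gives automorphisms of
$\Gamma(G,\E)$ and is transitive on vertices and on arcs.

\subsection{Proof of Theorem~\ref{main2not}}
Property~[a] and the formula for $A_i\cap B_i$ are~\eqref{R2} and
Proposition~\ref{quotient}. The maps $T_i\mapsto A_i$ and $T_i\mapsto B_i$ are
injective and $G_\omega$-equivariant, so the three normalisers agree. This
completes~[b]. Composing these maps with $o$ shows that $\beta$ and
$\varepsilon$ are equivariant, which gives~[c].\hfill$\Box$

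\section{Decompositions of class $\cd{1S}G$}\label{sec1s}

Let $\E\in\cd{1S}G$, and let $A_X$ and $B_X$ be as in~\eqref{R1}. The graph
$\Gamma(G,\E)$ has vertex set $\K\cup\X$ and edge set $E_1\cup E_2$. Here
$\{K,X\}\in E_1$ if $\sigma_i(K)\neq T_i$ for some $i\in\supp X$, and
$\{K,X\}\in E_2$ if $X$ is involved in $K$.

\begin{theorem}\label{main1s}
Let $G$ be a finite innately transitive group with non-abelian plinth $M$.
Every $\E\in\cd{1S}G$ has the properties {\rm[a]--[d]} listed next.
\end{theorem}

\property{a}{Quotient Action} We have $M_{\ov\omega}=\norm M{M_\omega}$. The
action of $M$ on $\ov\Omega$ is faithful, the groups~\eqref{Kbar} form a
$\ov G_{\ov\omega}$-invariant Cartesian system $\ov\K$ with respect to
$\ov\omega$, and $\E(\ov\K)\in\cd{1S}{\ov G}$.

\property{b}{Factorisation} Each $X\in\X$ is a full strip of length~$2$. If its
support is $\{i,j\}$ with $i<j$, then $A_X<T_i$ and $B_X<T_j$ are
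$G_\omega$-conjugate, and
\begin{gather*}
X(A_X\times B_X)=T_i\times T_j,\qquad
X\cap(A_X\times B_X)=\sigma_{\supp X}(\norm M{M_\omega}),\\
\norm{G_\omega}{T_i\times T_j}=\norm{G_\omega}X=\norm{G_\omega}{A_X\times B_X}.
\end{gather*}

\property{c}{Combinatorial} The graph $\Gamma(G,\E)$ is bipartite with parts
$\K$ and $\X$. The group $G_\omega$ acts on it by automorphisms, with orbits
$\K$, $\X$, $E_1$ and $E_2$. Each $X\in\X$ lies on one edge of $E_2$ and on one
or two edges of $E_1$. If there are two, and $\supp X=\{i,j\}$, then each of
them has stabiliser $\norm{G_\omega}{T_i}\cap\norm{G_\omega}{T_j}$ in
$G_\omega$.

\property{d}{Isomorphism} The groups $T$, $A_X$, $B_X$ and
$D=\sigma_{\supp X}(M_{\ov\omega})$ are as in a row of Table~\ref{tab}. The
group $\ov G\cong G/N$ is permutationally isomorphic to a subgroup of $\aut M$,
and it is quasiprimitive with unique minimal normal subgroup $M$. In
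rows~1--3, $M_{\ov\omega}=M_\omega$ and $G\cong\ov G$ as permutation groups. In
row~4, the block size of $\ov\Omega$ divides $2^{k/2}$, and $N$ is an
elementary abelian $2$-group of rank at most $k/2$.

\subsection{Proof of Theorem~\ref{main1s}}
By Proposition~\ref{iso}(a), $R=\norm M{M_\omega}$, so~[a] is
Proposition~\ref{quotient}. Let $X\in\X$. By Proposition~\ref{strips} its
support is a pair $\{i,j\}$, and by~\eqref{R1},
$\sigma_{\supp X}(R)=X\cap(A_X\times B_X)\cong D_i$. So~[d] is~\eqref{row}
together with Proposition~\ref{iso}(b),(c).

For~[b], the groups $A_X$ and $B_X$ are conjugate by~\eqref{equivariant}.
Lemma~\ref{refine} gives $X^*(A_X^*\cap B_X^*)=M$, and projecting to
$T_i\times T_j$ gives the factorisation. The maps $X\mapsto T_{\supp X}$ and
$X\mapsto A_X\times B_X$ are $G_\omega$-equivariant. They are injective, since
the supports are disjoint and $A_X\neq1$. Hence the three normalisers agree.

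For~[c], let $X(n)$ be the strip covering an index $n$, and let $K(n)$ be the
owner of the only member of $\F_n$. Then $E_1$ and $E_2$ are the images of the
$G_\omega$-orbits $\T$ and $\X$ under the equivariant maps
\[
T_n\mapsto\{K(n),X(n)\}\qquad\text{and}\qquad Y\mapsto\{o(Y),Y\}.
\]
(The set $\X$ is an orbit because it is the image of $T_n\mapsto X(n)$.) This
proves the statements about orbits and about the edges at $X$. If $X$ lies on
two edges of $E_1$, then each has a single preimage, $T_i$ or $T_j$, so its
stabiliser is $\norm{G_\omega}{T_i}$ or $\norm{G_\omega}{T_j}$. These two
groups coincide, because an element of $G_\omega$ fixing one of $T_i$, $T_j$
fixes $X$ and hence fixes the other.\hfill$\Box$

\end{document}
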